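\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Group-like fusion by counting orbits]{Group-like fusion for cyclic orbifolds of lattice vertex operator algebras by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

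\begin{abstract}
Let $g$ be an isometry of a positive definite even lattice $L$ and let $\hat g$ be any lift of $g$ of finite order. Lam proved that all irreducible modules of $V_L^{\hat g}$ are simple currents exactly when $g$ is the identity on $L^*/L$. In this article, we give a short proof of this theorem. Starting from the regularity of $V_L^{\hat g}$ and the Verlinde formula, we count the orbits of a single simple current by linear algebra. The argument involves no twisted modules, no asymptotics of characters and no crossed tensor categories.
\end{abstract}
\maketitle

\section{Introduction}

Cyclic orbifolds of lattice vertex operator algebras (VOAs) are a basic tool in the study of holomorphic VOAs of central charge $24$. H\"ohn \cite{Ho} proposed to obtain the VOAs in Schellekens' list \cite{Sc} by gluing a lattice VOA to an orbifold $V_L^{\hat g}$, where $L$ is a coinvariant sublattice of the Leech lattice. The gluing is a simple current extension, so one needs to know that $V_L^{\hat g}$ has group-like fusion, i.e., that each of its irreducible modules is a simple current. Lam \cite[Main Theorem 1]{Lam} found the exact condition.

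\begin{main}
Let $g$ be an isometry of a positive definite even lattice $L$, and let $\hat g\in\Aut(V_L)$ be any lift of $g$ of finite order. Then the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $V_L^{\hat g}$ has group-like fusion;
\item $g$ is the identity on $\D(L)=L^*/L$, that is, $(1-g)L^*\subset L$.
\end{enumerate}
\end{main}

The purpose of this article is to give a simpler proof. We do not revisit the other results of \cite{Lam}, on quadratic spaces and on H\"ohn's conjecture.

Let us first recall the known arguments. When $L$ is unimodular, the theorem is contained in \cite[Proposition 5.6]{EMS} and \cite[Proposition 5.4]{DRX}, which rest on the twisted modular invariance of \cite{DLM2}. In the general case, Lam places every irreducible module inside a twisted $V_L$-module by \cite{DRX}. He then takes the explicit twisted modules, modifies them for non-standard lifts, and finds their quantum dimensions from eta quotients and lattice indices, first for fixed point free isometries and then in general. Gannon and Riesen \cite[Section 4]{GR} describe the orbifold of any VOA with group-like fusion by a finite group fixing all irreducible modules. They work with braided $G$-crossed categories and the equivariantization theorem of \cite{Mc}. One can also deduce the theorem by comparing the number of irreducible modules, obtained from \cite{DLM2,MT}, with the global dimension found in \cite{DRX}. This again needs the general theory of twisted modules, as well as the positivity of their conformal weights.

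Our proof is also a comparison of this kind, but both sides are obtained directly from the $S$-matrix of $W=V_L^{\hat g}$. Let $n=|\hat g|$. The eigenspaces of $\hat g$ on $V_L$ are the powers of one simple current $J$, which permutes the set $R(W)$ of irreducible $W$-modules. The $S$-matrix diagonalizes this permutation, and an orbit contributes the eigenvalue $e^{2\pi i/n}$ exactly when it has length $n$. If $g$ is the identity on $\D(L)$, two applications of this remark give the first inequality in
\begin{equation}\label{sandwich}
n^2|\D(L)|\ \le\ |R(W)|\ \le \sum_{X\in R(W)} d_X^2\ =\ n^2|\D(L)|,
\end{equation}
where $d_X=S_{X,W}/S_{W,W}$. The rest of \eqref{sandwich}, and the converse implication, come from the transformation law of the trace function of $V_L$. Hence $d_X^2=1$ for all $X$, which forces $X$ to be a simple current. All isometries and all lifts are treated at once.

Besides basic facts about $V_L$, we quote only Theorems \ref{ZH} and \ref{CM}. The first consists of Zhu's modular invariance and the Verlinde formula, which enter Lam's proof through \cite{DJX}. The second is the regularity theorem for cyclic orbifolds, together with the decomposition of $V_L$ into simple currents that is established in the course of its proof. Regularity is part of the definition of group-like fusion, so it cannot be avoided. Both theorems hold whether or not $g$ is the identity on $\D(L)$.

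Several ingredients have earlier sources. The comparison of $S$-transformations in Lemma \ref{branch} is modelled on \cite[Theorem 3.3]{DRX}, and the value of $\sum d_X^2$ is known from that paper. The charge $\chi$ and Lemma \ref{charge} belong to the simple current theory of Schellekens and Yankielowicz \cite{SY}; our proof of Lemma \ref{charge}(2) adapts \cite[Proposition 3.3]{EMS}. Counting orbits by eigenvalues is the idea of Brauer's permutation lemma, and for a simple current of order two the number of orbits was compared with the number of uncharged modules in \cite{FS}. Proposition \ref{count} refines this comparison so that it can replace the count of twisted modules in \cite{DLM2}.

The article is arranged as follows. Section 2 states the two quoted theorems. Section 3 collects what we need about lattice VOAs. The Main Theorem is proved in Section 4.

\section{Preliminary}

\subsection{Trace functions and the Verlinde formula}
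We call a VOA \emph{strongly regular} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. Let $W$ be such a VOA, of central charge $c$, and let $R(W)$ be the finite set of isomorphism classes of its irreducible modules. For $X,A\in R(W)$, we write $X'$ for the contragredient module, $\wt(X)$ for the conformal weight and $X\boxtimes A=\bigoplus_{B}N_{X,A}^B\,B$ for the fusion product. This product is commutative and associative with unit $W$, and $N_{X,X'}^W=1$.

\begin{definition}
A module $X\in R(W)$ is a \emph{simple current} if $X\boxtimes A$ is irreducible for every $A\in R(W)$. A strongly regular VOA has \emph{group-like fusion} if each of its irreducible modules is a simple current.
\end{definition}

Note that $X$ is a simple current if and only if $X\boxtimes X'\cong W$. Indeed, if $X\boxtimes X'$ is irreducible, it must be $W$. Conversely, if $X\boxtimes X'\cong W$, then $X$ and $X'$ act by mutually inverse matrices with non-negative integer entries, and these are permutation matrices.

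The \emph{trace function} of a $W$-module $M$ is
\[
Z_M(v,\tau)=\tr_M o(v)\,e^{2\pi i\tau(L(0)-c/24)},\qquad v\in W,\quad \mathrm{Im}\,\tau>0,
\]
where $o(v)$ is the weight preserving mode of $v$. Let $W=\bigoplus_k W_{[k]}$ be Zhu's second grading, which is determined by the action of the Virasoro algebra. Let $T$ be the diagonal matrix with entries $t_X=e^{2\pi i(\wt(X)-c/24)}$, $X\in R(W)$.

\begin{theorem}[\cite{Zhu,Hu}; see also {\cite[Section 2]{EMS}}]\label{ZH}
Let $W$ be strongly regular.
\begin{enumerate}[{\rm (1)}]
\item The $Z_X$, $X\in R(W)$, are linearly independent functions of $(v,\tau)$. There is a matrix $S$, satisfying $TSTST=S$, such that
\[
Z_X(v,-1/\tau)=\tau^k\sum_{A\in R(W)}S_{X,A}\,Z_A(v,\tau)\qquad\text{for } v\in W_{[k]}.
\]
\item The matrix $S$ is symmetric and $(S^2)_{X,A}=\delta_{X',A}$. For all $X,A,U\in R(W)$, we have $S_{W,U}\neq0$ and
\begin{equation}\label{verlinde}
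S_{X,U}\,S_{A,U}=S_{W,U}\sum_{B\in R(W)}N_{X,A}^B\,S_{B,U}.
\end{equation}
\end{enumerate}
\end{theorem}

We define the \emph{quantum dimension} of $X\in R(W)$ by $d_X=S_{X,W}/S_{W,W}$. No positivity of these numbers is assumed. Since $S$ commutes with $S^2$ and $W'\cong W$, we have $d_{X'}=d_X$. Thus \eqref{verlinde} with $A=X'$ and $U=W$ reads
\begin{equation}\label{dsq}
d_X^2=\sum_{B\in R(W)}N_{X,X'}^B\,d_B.
\end{equation}

\subsection{Cyclic orbifolds}

\begin{theorem}[\cite{DM}, \cite{Mi}, {\cite[Section 4 and Corollary 5.25]{CM}}]\label{CM}
Let $V$ be a strongly regular VOA and $\sigma$ an automorphism of finite order $n$. For $j\in\Z/n\Z$, let $V(j)$ be the eigenspace of $\sigma$ with eigenvalue $e^{2\pi ij/n}$. Then $V^\sigma=V(0)$ is strongly regular. The $V(j)$ are pairwise non-isomorphic simple currents of $V^\sigma$, and $V(j)\boxtimes V(k)\cong V(j+k)$.
\end{theorem}

\section{Lattice VOAs and lifts of isometries}

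Let $L$ be a positive definite even lattice with bilinear form $(\cdot|\cdot)$, dual lattice $L^*$ and discriminant group $\D(L)=L^*/L$. The lattice VOA $V_L$ is strongly regular, and its irreducible modules are the $V_{\lambda+L}$ with $\lambda+L\in\D(L)$ \cite{Do,DLM1}. The coset $\lambda+L$ is the set of joint eigenvalues on $V_{\lambda+L}$ of the Heisenberg zero modes $\alpha(0)$, $\alpha\in L$. Put
\[
V_{L^*}=\bigoplus_{\lambda+L\in\D(L)}V_{\lambda+L}.
\]
The weight zero subspace of $V_{L^*}$ is $\C\1$. Every entry in the vacuum row of the $S$-matrix of $V_L$ equals $|\D(L)|^{-1/2}$ (see \cite[Corollary 12.10]{DL} and \cite[Proposition 3.2]{EMS}). In other words, we have the theta transformation law
\begin{equation}\label{theta}
Z_{V_L}(v,-1/\tau)=\tau^k\,|\D(L)|^{-1/2}\,Z_{V_{L^*}}(v,\tau)\qquad\text{for } v\in (V_L)_{[k]}.
\end{equation}

A \emph{lift} of an isometry $g$ of $L$ is an automorphism $\hat g$ of $V_L$ with $\hat g(e^\alpha)\in\C e^{g\alpha}$ for all $\alpha\in L$. The next lemma is standard (cf.\ \cite[Theorem 6.1]{DM}), and we include its proof.

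\begin{lemma}\label{lift}
Let $\hat g$ be a lift of $g$ of finite order $n$, and let $\lambda\in L^*$.
\begin{enumerate}[{\rm (1)}]
\item $V_{\lambda+L}$ and $V_{g^{-1}\lambda+L}$ are isomorphic as $V_L^{\hat g}$-modules.
\item If $g\lambda\in\lambda+L$, then $V_{\lambda+L}$ is a direct sum of $n$ non-zero $V_L^{\hat g}$-submodules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The series $Y(e^\alpha,z)e^{-\alpha}$ is a non-zero multiple of $z^{-(\alpha|\alpha)}(\1+z\,\alpha(-1)\1+\cdots)$. Applying $\hat g$ shows that $\hat g(\alpha(-1)\1)=(g\alpha)(-1)\1$. Let $M=V_{\lambda+L}$, and let $M\circ\hat g$ be the same space with vertex operators $Y_M(\hat gv,z)$. The joint eigenvalues of the Heisenberg zero modes on $M\circ\hat g$ form the coset $g^{-1}\lambda+L$, so $M\circ\hat g\cong V_{g^{-1}\lambda+L}$. The actions of $V_L^{\hat g}$ on $M$ and on $M\circ\hat g$ are the same.

(2) Now $M\circ\hat g\cong M$, so there is a linear bijection $\phi$ of $M$ with $\phi\,Y_M(v,z)=Y_M(\hat gv,z)\,\phi$. By Schur's lemma, we may rescale $\phi$ so that $\phi^n=1$. Its eigenspaces $M(j)=\ker(\phi-e^{2\pi ij/n})$ are $V_L^{\hat g}$-submodules. Choose $k$ and $0\neq w\in M(k)$. For $0\neq v\in V_L(j)$, the coefficients of $Y_M(v,z)w$ lie in $M(j+k)$, and they are not all zero because $V_L$ is simple \cite[Proposition 11.9]{DL}. Hence all $n$ eigenspaces are non-zero.
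\end{proof}

\section{Group-like fusion for the orbifold VOA $V_L^{\hat g}$}

Fix an isometry $g$ of $L$ and a lift $\hat g$ of finite order $n$. We write
\[
W=V_L^{\hat g},\qquad R=R(W),\qquad \D=\D(L),\qquad \zeta=e^{2\pi i/n},\qquad J=V_L(1).
\]
By Theorem \ref{CM}, $W$ is strongly regular, $J$ is a simple current of order $n$ and $V_L\cong\bigoplus_{j=0}^{n-1}J^j$. From now on, $S$ and $T$ are the matrices of $W$. The cyclic group generated by $J$ acts on $R$ by $X\mapsto JX=J\boxtimes X$, and an \emph{orbit} will mean an orbit of this action.

Define the \emph{charge} of $X\in R$ by $\chi(X)=S_{J,X}/S_{W,X}$. By \eqref{verlinde} and the symmetry of $S$,
\begin{equation}\label{shift}
S_{JA,X}=S_{X,JA}=\chi(X)\,S_{A,X}\qquad\text{for all } A,X\in R.
\end{equation}
In particular $S_{J^j,X}=\chi(X)^jS_{W,X}$, and so $\chi(X)^n=1$. For an $n$-th root of unity $\xi$, set $R_\xi=\{X\in R\mid\chi(X)=\xi\}$.

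\subsection{Charges and quantum dimensions}
Let $m_X$ be the multiplicity of $X\in R$ in the $W$-module $V_{L^*}$.

\begin{lemma}\label{branch}
We have $m_X\neq0$ if and only if $X\in R_1$, and in this case $d_X=m_X$. In particular, $\chi(W)=\chi(J)=1$. Moreover,
\[
\sum_{X\in R}m_X^2=n|\D|\qquad\text{and}\qquad\sum_{X\in R}d_X^2=n^2|\D|.
\]
\end{lemma}

\begin{proof}
The VOAs $W$ and $V_L$ have the same conformal vector, so we may take $v\in W_{[k]}$ in \eqref{theta}. Expand both sides in the functions $Z_X$ and compare coefficients, using Theorem \ref{ZH}(1). This gives
\begin{equation}\label{mX}
m_X=|\D|^{1/2}\sum_{j=0}^{n-1}S_{J^j,X}=|\D|^{1/2}\,S_{W,X}\sum_{j=0}^{n-1}\chi(X)^j.
\end{equation}
Thus $m_X=0$ if $\chi(X)\neq1$, and $m_X=n|\D|^{1/2}S_{W,X}\neq0$ if $\chi(X)=1$. As the weight zero subspace of $V_{L^*}$ is $\C\1$, we have $m_W=1$. Therefore $S_{W,W}^{-1}=n|\D|^{1/2}$, and $m_X=d_X$ for $X\in R_1$. Finally, \eqref{mX} and $(J^j)'\cong J^{-j}$ give
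\[
\sum_X m_X^2=|\D|\sum_{j,k=0}^{n-1}(S^2)_{J^j,J^k}=n|\D|,
\]
while $\sum_X d_X^2=(S^2)_{W,W}/(S_{W,W})^2=n^2|\D|$.
\end{proof}

\begin{lemma}\label{charge}
Let $X,A,B\in R$.
\begin{enumerate}[{\rm (1)}]
\item If $N_{X,A}^B\neq0$, then $\chi(B)=\chi(X)\chi(A)$. In particular, each $R_\xi$ is a union of orbits.
\item $t_{JX}=\chi(X)^{-1}t_X$. In particular, every orbit in $R_\zeta$ has length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write \eqref{verlinde} for $JU$ and for $U$. By \eqref{shift} and $\chi(W)=1$, we obtain
\[
\sum_B N_{X,A}^B\bigl(\chi(B)-\chi(X)\chi(A)\bigr)S_{B,U}=0\qquad\text{for all } U\in R.
\]
The first claim follows since $S$ is invertible, and the second since $\chi(J)=1$.

(2) By \eqref{shift},
\[
(STS)_{J,X}=\sum_U\chi(U)\,S_{W,U}\,t_U\,S_{U,X}=(STS)_{W,JX}.
\]
Since $STS=T^{-1}ST^{-1}$, this says that $S_{J,X}/(t_Jt_X)=S_{W,JX}/(t_Wt_{JX})$. Here $t_J=t_W$, because $J\subset V_L$ has integral weights. Also $S_{J,X}=\chi(X)S_{W,X}$ and $S_{W,JX}=S_{W,X}\neq0$, which proves the formula. If $X\in R_\zeta$, then the numbers $t_{J^jX}=\zeta^{-j}t_X$, $0\le j<n$, are distinct, and hence so are the modules $J^jX$.
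\end{proof}

\begin{lemma}\label{dim}
For every $X\in R$, the number $d_X^2$ is a positive integer. It equals $1$ if and only if $X$ is a simple current.
\end{lemma}

\begin{proof}
By Lemma \ref{charge}(1), all irreducible summands of $X\boxtimes X'$ have the same charge. One of them is $W$, so they all lie in $R_1$, and their quantum dimensions are positive integers by Lemma \ref{branch}. By \eqref{dsq}, $d_X^2$ is a positive integer, and it is $1$ exactly when $X\boxtimes X'\cong W$.
\end{proof}

This already gives one half of the Main Theorem.

\begin{corollary}\label{onlyif}
If $W$ has group-like fusion, then $g$ is the identity on $\D$.
\end{corollary}

\begin{proof}
Suppose that $g$ moves the coset $\lambda+L$, and let $X$ be an irreducible $W$-submodule of $V_{\lambda+L}$. By Lemma \ref{lift}(1), $X$ occurs in two different summands of $V_{L^*}$. Hence $d_X=m_X\ge2$, and $X$ is not a simple current by Lemma \ref{dim}.
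\end{proof}

\subsection{Counting orbits}
The next proposition bounds the size of $R$ from below in terms of the modules that occur in $V_{L^*}$.

\begin{proposition}\label{count}
Let $f$ be the number of orbits of length $n$ in $R_1$. Then $|R|\ge n^2f$.
\end{proposition}

\begin{proof}
On the complex vector space with basis $\{e_X\mid X\in R\}$, consider the operators
\[
Pe_X=e_{JX},\qquad Qe_X=\chi(X)e_X,\qquad Se_X=\sum_A S_{X,A}\,e_A.
\]
Equation \eqref{shift} says that $SP=QS$ and $SQ=P^{-1}S$. Hence $S$ restricts to isomorphisms
\begin{align}
\ker(P-\zeta)&\ \cong\ \ker(Q-\zeta),\label{iso1}\\
\ker(P-\zeta)\cap\ker(Q-1)&\ \cong\ \ker(Q-\zeta)\cap\ker(P-1).\label{iso2}
\end{align}
The space $\ker(Q-\xi)$ has the basis $\{e_X\mid X\in R_\xi\}$. On the span of an orbit of length $\ell$, where $\ell$ divides $n$, the eigenvalues of $P$ are the $\ell$-th roots of unity, each with multiplicity one. So every orbit contributes the eigenvalue $1$, and exactly the orbits of length $n$ contribute $\zeta$.

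By \eqref{iso2}, the set $R_\zeta$ therefore consists of $f$ orbits. They all have length $n$ by Lemma \ref{charge}(2), so $|R_\zeta|=nf$. By \eqref{iso1}, the set $R$ then contains $nf$ orbits of length $n$.
\end{proof}

\begin{theorem}\label{if}
If $g$ is the identity on $\D$, then $W$ has group-like fusion and $|R|=n^2|\D|$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lift}(2) and \ref{branch},
\[
\sum_X m_X\ \ge\ n|\D|\ =\ \sum_X m_X^2.
\]
So every $m_X$ is $0$ or $1$, and $R_1$ consists of $n|\D|$ modules of quantum dimension $1$. They are simple currents by Lemma \ref{dim}. If $J^jX\cong X$ for one of them, then fusing with $X'$ gives $J^j\cong W$, so $n$ divides $j$. Thus $R_1$ is a union of $|\D|$ orbits of length $n$. Proposition \ref{count} and Lemmas \ref{dim} and \ref{branch} now give
\[
n^2|\D|\ \le\ |R|\ \le\ \sum_{X\in R}d_X^2\ =\ n^2|\D|.
\]
Hence $d_X^2=1$ for every $X\in R$, and every $X$ is a simple current by Lemma \ref{dim}.
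\end{proof}

Corollary \ref{onlyif} and Theorem \ref{if} together prove the Main Theorem.

\begin{remark}
Let $V$ be any VOA with group-like fusion whose irreducible modules other than $V$ have positive conformal weight, and let $\sigma\in\Aut(V)$ have finite order. Replace $\D$ by $R(V)$, the module $V_{L^*}$ by $\bigoplus_{M\in R(V)}M$, and the action of $g^{-1}$ by $M\mapsto M\circ\sigma$. Then \eqref{theta} still holds by \cite[Proposition 3.2]{EMS}, and the rest of the proof is unchanged. Thus $V^\sigma$ has group-like fusion if and only if $M\circ\sigma\cong M$ for all $M\in R(V)$ (cf.\ \cite[Section 4]{GR}). No hypothesis on the conformal weights of twisted modules is required.
\end{remark}

\begin{thebibliography}{DLM2}

\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem[Do]{Do} C. Dong, Vertex algebras associated with even lattices, \emph{J. Algebra} \textbf{161} (1993), 245--265.

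\bibitem[DJX]{DJX} C. Dong, X. Jiao and F. Xu, Quantum dimensions and quantum Galois theory, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 6441--6469.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progress in Math. \textbf{112}, Birkh\"auser, Boston, 1993.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, \emph{Adv. Math.} \textbf{132} (1997), 148--166.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine, \emph{Comm. Math. Phys.} \textbf{214} (2000), 1--56.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, \emph{Duke Math. J.} \textbf{86} (1997), 305--321.

\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, \emph{Adv. Math.} \textbf{321} (2017), 1--30.

\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N. R. Scheithauer, Construction and classification of holomorphic vertex operator algebras, \emph{J. Reine Angew. Math.} \textbf{759} (2020), 61--99.

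\bibitem[FS]{FS} J. Fuchs and C. Schweigert, A classifying algebra for boundary conditions, \emph{Phys. Lett. B} \textbf{414} (1997), 251--259.

\bibitem[GR]{GR} T. Gannon and A. Riesen, Orbifolds of pointed vertex operator algebras I, arXiv:2410.00809.

\bibitem[H\"o]{Ho} G. H\"ohn, On the genus of the Moonshine module, arXiv:1708.05990.

\bibitem[Hu]{Hu} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 103--154.

\bibitem[La]{Lam} C. H. Lam, Cyclic orbifolds of lattice vertex operator algebras having group-like fusions, \emph{Lett. Math. Phys.} \textbf{110} (2020), 1081--1112; arXiv:1805.10778.

\bibitem[Mc]{Mc} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, \emph{Comm. Math. Phys.} \textbf{383} (2021), 1939--2019.

\bibitem[Mi]{Mi} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, \emph{Comm. Math. Phys.} \textbf{335} (2015), 1279--1286.

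\bibitem[MT]{MT} M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra, \emph{J. Algebra} \textbf{274} (2004), 80--96.

\bibitem[Sc]{Sc} A. N. Schellekens, Meromorphic $c=24$ conformal field theories, \emph{Comm. Math. Phys.} \textbf{153} (1993), 159--185.

\bibitem[SY]{SY} A. N. Schellekens and S. Yankielowicz, Simple currents, modular invariants and fixed points, \emph{Internat. J. Modern Phys. A} \textbf{5} (1990), 2903--2952.

\bibitem[Zh]{Zhu} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
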